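# Alignment Completeness by Rows, Columns and Diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relational Hoare logic is alignment complete for a class of product automata if every inductive-assertion proof over such a product can be replayed in the logic with the same assertions. Nagasamudram and Naumann proved four theorems of this kind, using ten structural inductions and an analysis of the verification conditions of each product. We obtain all four from a single induction with four cases. An annotation of a product is a matrix indexed by pairs of labels. Along a row, a column or the diagonal, it is a Floyd annotation of one program, and the relational rules are Hoare's rules. The logics and the restriction on which judgments may be used are unchanged.

## I. Introduction

A programmer who compares two versions of a program usually reads them side by side. Take two copies of a loop that computes factorials. If they advance together, equality of their variables is the only invariant needed to show that they agree. If one runs after the other, the invariants have to mention factorials. Relational Hoare logics (RHLs) [2], [3] express such choices of alignment by proof rules. Their judgment $c\mid c':P\approx>Q$ says that terminating runs of $c$ and $c'$ from $P$-related stores end in $Q$-related stores.

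An alignment can also be given as a product automaton and verified by Floyd's method [4]. Nagasamudram and Naumann [1] call a logic *alignment complete* for a class of products if every such verification yields a derivation whose judgments come from the annotation. Their main results, Theorems 10–13 of [1], establish this for sequential products, lockstep products, a combination of the two, and conditionally aligned loops. The proofs tabulate verification conditions and then make two, one, three and four inductions on syntax, respectively. The last two also distinguish cases on auxiliary control tags.

Our starting point is to view the annotation as a matrix $an(n,n')$. When only the left program moves, control stays in a column. When only the right program moves, it stays in a row. In lockstep it stays on the diagonal. On each of these lines there is just one control flow graph, and the applicable rules have the same form. So one unary argument serves for all of them, and what remains is to join lines where they meet.

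*The contribution of this paper is a proof of all four theorems from one lemma about lines, with no verification conditions to tabulate and no tags in the induction.* No result of [1] is assumed.

*Outline.* Sec. II defines programs, products and rules. Sec. III proves the lemma. Sec. IV derives the first three theorems and Sec. V the fourth. Sec. VI discusses related work. The appendix matches our statements with those of [1] and records some misprints there.

## II. Preliminaries

### Programs and their automata

Commands are given by

$$
\begin{aligned}
d ::={}& \mathsf{skip}^n \;\big|\; x:=^n e \;\big|\; d_0;d_1 \;\big|\; d_0\sqcup^n d_1\\
\big|\;& \mathsf{if}^n\,e\ \mathsf{then}\ d_0\ \mathsf{else}\ d_1\ \mathsf{fi} \;\big|\; \mathsf{while}^n\,e\ \mathsf{do}\ d_0\ \mathsf{od}.
\end{aligned}
$$

Stores map variables to integers, expressions are total, and a test is true when nonzero. We call skips and assignments ***atoms***, and conditionals and choices ***branches***.

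The labels of a program $c$ are distinct from each other and from a final label $\mathit{fin}$. A subprogram is a subtree of the syntax tree. Its ***entry*** $\mathsf{lab}(d)$ is its first label. Its ***exit*** is defined from the root down:

- $\mathsf{exit}(c)=\mathit{fin}$.
- If $d=d_0;d_1$, then $\mathsf{exit}(d_0)=\mathsf{lab}(d_1)$ and $\mathsf{exit}(d_1)=\mathsf{exit}(d)$.
- Both children of a branch have the exit of the branch.
- The exit of a loop body is the label of the loop.

The automaton of $c$ has states $(n,s)$, with $n$ a label and $s$ a store. Let $d$ be the node labelled $n$. An atom performs its update and moves to $\mathsf{exit}(d)$. A conditional moves to $\mathsf{lab}(d_0)$ if its test is true and to $\mathsf{lab}(d_1)$ otherwise. A choice may move to either. A loop moves to $\mathsf{lab}(d_0)$ if its test is true and to $\mathsf{exit}(d)$ otherwise. Only assignments change the store. This is $\mathsf{aut}(c;\mathsf{skip}^{\mathit{fin}})$ of [1] with its definition unfolded, and $\mathsf{exit}$ is the function called $\mathsf{elab}$ there.

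Programs $c,c'$ have the ***same control*** if they differ only in assigned variables and expressions. They have the same control ***outside*** subprograms $b,b'$ if $\mathsf{lab}(b)=\mathsf{lab}(b')$ and the programs have the same control once $b$ and $b'$ are replaced by a skip with that label. In either case, each subprogram $d$ of $c$ (not strictly inside $b$) has a ***counterpart*** $d'$ in $c'$ with the same entry and exit. The counterpart of $b$ is $b'$.

### Products and annotations

Let $\Sigma$ be the set of pairs of stores. Assertions are subsets of $\Sigma$. We write $\langle e]$ for the pairs whose left store makes $e$ true, and $[e\rangle$ for those whose right store does. The assertion $e\circeq e'$ says that $\langle e]$ and $[e'\rangle$ both hold or both fail.

A product of $c$ and $c'$ has control points $(n,n')$ and data in $\Sigma$. Its steps have one of three ***directions***:

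- A *left* step is a step of $c$, with the right label and store unchanged.
- A *right* step is the mirror image.
- A *joint* step at $(n,n)$ is a step of both programs that arrives at some $(m,m)$.

A (full) ***annotation*** assigns an assertion $an(p)$ to every control point $p$. It is ***valid*** if every step from $p$ to $q$ takes data in $an(p)$ to data in $an(q)$. Throughout, $an$ is a valid annotation of the product under discussion. The ***goal*** is the judgment

$$c\mid c':\ an(\mathsf{lab}(c),\mathsf{lab}(c'))\approx> an(\mathit{fin},\mathit{fin}).$$

### One set of rules, read in five ways

As in [1], a pair of stores is also a single store over two copies of the variables, and $\mathsf{dot}(d)$ is $d$ renamed to act on the second copy. We leave this bijection implicit. Thus judgments $d:P\leadsto Q$ of Hoare logic (HL) also have $P,Q\subseteq\Sigma$.

Fix a direction. Let $d$ be a subprogram of $c$, or of $c'$ if the direction is right. In the joint direction, $d$ is accompanied by its counterpart $d'$. If $d$ is an atom, let $u:\Sigma\to\Sigma$ perform its update on the moving side, or the updates of $d$ and $d'$ if both sides move. If $d$ has test $e$, and $d'$ has test $e'$, define:

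| direction | $T$ | $F$ |
|---|---|---|
| left | $\langle e]$ | $\neg\langle e]$ |
| right | $[e\rangle$ | $\neg[e\rangle$ |
| joint | $\langle e]\cap[e'\rangle$ | $\neg\langle e]\cap\neg[e'\rangle$ |

If $d$ is a choice, put $T=F=\Sigma$. Now consider the following rules, where $d_0,d_1$ are the children of $d$.

$$
\text{Atom}\ \ \frac{}{\{u^{-1}Q\}\,d\,\{Q\}}
\qquad
\text{Seq}\ \ \frac{\{P\}\,d_0\,\{R\}\quad\{R\}\,d_1\,\{Q\}}{\{P\}\,d_0;d_1\,\{Q\}}
$$

$$
\text{Branch}\ \ \frac{P\subseteq T\cup F\quad\{P\cap T\}\,d_0\,\{Q\}\quad\{P\cap F\}\,d_1\,\{Q\}}{\{P\}\,d\,\{Q\}}
$$

$$
\text{Loop}\ \ \frac{P\subseteq T\cup F\quad\{P\cap T\}\,d_0\,\{P\}}{\{P\}\,d\,\{P\cap F\}}
\qquad
\text{Conseq}\ \ \frac{P\subseteq P_1\quad\{P_1\}\,d\,\{Q_1\}\quad Q_1\subseteq Q}{\{P\}\,d\,\{Q\}}
$$

They have five ***readings***, and in each they are literally rules of [1].

| direction | $\{P\}\,d\,\{Q\}$ stands for | rules obtained |
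|---|---|---|
| left | $d:P\leadsto Q$ | HL [1, Fig. 7] |
| right | $\mathsf{dot}(d):P\leadsto Q$ | HL |
| left | $d\mid\mathsf{skip}:P\approx>Q$ | left one-side rules [1, Fig. 12] |
| right | $\mathsf{skip}\mid d:P\approx>Q$ | right one-side rules |
| joint | $d\mid d':P\approx>Q$ | lockstep rules [1, Fig. 10] |

Indeed, $u^{-1}Q$ is substitution into $Q$, or $Q$ itself for skip. The condition $P\subseteq T\cup F$ is vacuous in the first four readings. In the fifth it is the side condition $P\Rightarrow e\circeq e'$ of dIf and dWh. In the last three readings Conseq is the rule rConseq. Those three readings have no rule for choice, and we never apply them at a choice node.

Two more rules occur in the theorems. One is sequential product:

$$
\text{SeqProd}\ \ \frac{d;\mathsf{dot}(d'):P\leadsto Q}{d\mid d':P\approx>Q}
$$

The other is Beringer's rule [5], for loops $w,w'$ with tests $e,e'$ and bodies $b,b'$:

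$$
\text{caWhile}\ \ 
\frac{\begin{array}{c}
b\mid b':\ I\cap\langle e]\cap[e'\rangle\cap\neg L\cap\neg R\approx>I\\
b\mid\mathsf{skip}:\ I\cap L\cap\langle e]\approx>I\qquad
\mathsf{skip}\mid b':\ I\cap R\cap[e'\rangle\approx>I\\
I\subseteq (e\circeq e')\cup(L\cap\langle e])\cup(R\cap[e'\rangle)
\end{array}}
{w\mid w':\ I\approx>I\cap\neg\langle e]\cap\neg[e'\rangle}
$$

## III. Floyd completeness along a line

A ***line*** is a map $\lambda$ from labels to control points, of one of three kinds:

- *column* $k$, where $\lambda(n)=(n,k)$ and the direction is left;
- *row* $k$, where $\lambda(n)=(k,n)$ and the direction is right;
- the *diagonal*, where $\lambda(n)=(n,n)$ and the direction is joint.

Fix a line and a reading with the same direction. Put $A(n)=an(\lambda(n))$ and

$$J(d)\ =\ \{A(\mathsf{lab}(d))\}\ d\ \{A(\mathsf{exit}(d))\}.$$

The ***associated judgments*** of $an$ are those that give a subprogram, or a pair of subprograms, the assertions at its entry and exit points, as $J(d)$ does. The premise of SeqProd counts along with its conclusion. Three variations are allowed:

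- An atom may have precondition $u^{-1}A(\mathsf{exit}(d))$.
- A child of a branch or loop, entered from point $p$ under guard $G$, may have precondition $an(p)\cap G$.
- A loop labelled $n$ may have postcondition $A(n)\cap F$.

These are the judgments used in the proofs of [1]. **Every judgment derived below is of one of these forms**, so we do not repeat this check.

Suppose that, for all data in $G$, the product can step from $p$ to $\lambda(\mathsf{lab}(d))$ without changing the data. Validity gives $an(p)\cap G\subseteq A(\mathsf{lab}(d))$. Hence, by Conseq,

$$J(d)\quad\text{yields}\quad\{an(p)\cap G\}\ d\ \{A(\mathsf{exit}(d))\}.\tag{1}$$

Call a label $n$ ***covered*** if the product has all steps at $\lambda(n)$ in the line's direction and, when $n$ labels a branch or loop, $A(n)\subseteq T\cup F$. This inclusion is automatic on rows and columns. On the diagonal it says that the tests agree.

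**Lemma 1 (lines).** *On any line, using only the rules of the chosen reading and associated judgments:*

*(a) If every label of $d$ is covered, then $J(d)$ is derivable.*

*(b) If $h$ is a subprogram of $d$ and every label of $d$ outside $h$ is covered, then $J(d)$ is derivable from $J(h)$.*

*Proof.* We go by induction on the syntax tree, treating $h$ as a leaf in (b). Every other node is a sequence or has a covered label. So it suffices to derive $J(d)$, at such a node $d$, from the judgments $J(d_i)$ of its children. Let $n=\mathsf{lab}(d)$ and $f=\mathsf{exit}(d)$.

- *Sequence.* Since $\mathsf{lab}(d_0)=n$, $\mathsf{exit}(d_0)=\mathsf{lab}(d_1)$ and $\mathsf{exit}(d_1)=f$, rule Seq applies to $J(d_0)$ and $J(d_1)$ and gives $J(d)$.

- *Atom.* The product steps from $\lambda(n)$ to $\lambda(f)$ with update $u$, so $A(n)\subseteq u^{-1}A(f)$. Apply Atom and Conseq.

- *Branch.* The product steps from $\lambda(n)$ into $d_0$ under $T$ and into $d_1$ under $F$. Both children have exit $f$. So (1) gives $\{A(n)\cap T\}\,d_0\,\{A(f)\}$ and $\{A(n)\cap F\}\,d_1\,\{A(f)\}$. Apply Branch, whose side condition holds because $n$ is covered.

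- *Loop.* The product steps from $\lambda(n)$ into $d_0$ under $T$, and $\mathsf{exit}(d_0)=n$. So (1) gives $\{A(n)\cap T\}\,d_0\,\{A(n)\}$. As $n$ is covered, Loop gives $\{A(n)\}\,d\,\{A(n)\cap F\}$. The product steps to $\lambda(f)$ under $F$, so $A(n)\cap F\subseteq A(f)$. Apply Conseq. ∎

## IV. Sequential and lockstep alignment

Say that a product ***runs $b$ then $b'$*** if it has

- all left steps at $(n,\mathsf{lab}(b'))$, for every label $n$ of $b$, and
- all right steps at $(\mathsf{exit}(b),n')$, for every label $n'$ of $b'$.

The ***sequential product*** runs $c$ then $c'$.

**Theorem 2 (sequential product; Thm. 10 of [1]).** *For the sequential product, the goal is derivable in HL with SeqProd, using only associated judgments.*

*Proof.* Consider any product that runs $b$ then $b'$. Apply Lemma 1(a), in the HL readings, on column $\mathsf{lab}(b')$ and on row $\mathsf{exit}(b)$:

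$$
\begin{aligned}
b&:\ an(\mathsf{lab}(b),\mathsf{lab}(b'))\leadsto an(\mathsf{exit}(b),\mathsf{lab}(b')),\\
\mathsf{dot}(b')&:\ an(\mathsf{exit}(b),\mathsf{lab}(b'))\leadsto an(\mathsf{exit}(b),\mathsf{exit}(b')).
\end{aligned}
$$

The sequence rule of HL and then SeqProd give

$$b\mid b':\ an(\mathsf{lab}(b),\mathsf{lab}(b'))\approx>an(\mathsf{exit}(b),\mathsf{exit}(b')).\tag{2}$$

For $b=c$ and $b'=c'$ this is the goal. ∎

In the remaining theorems the goal is $J(c)$ on the diagonal. Say that ***tests agree*** at $n$ if $an(n,n)\subseteq(e\circeq e')$, where $e,e'$ are the tests at $n$. The ***lockstep product*** has all joint steps at every $(n,n)$.

**Theorem 3 (lockstep product; Thm. 11 of [1]).** *Let $c,c'$ be choice-free with the same control. Take their lockstep product, and suppose tests agree at every conditional and loop. Then the goal is derivable by the lockstep rules, using only associated judgments.*

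*Proof.* Every label is covered on the diagonal. Apply Lemma 1(a). ∎

Now let $c,c'$ have the same control outside $b,b'$. Their ***combined product*** runs $b$ then $b'$, and has all joint steps at $(n,n)$ for every label $n$ of $c$ outside $b$.

**Theorem 4 (combined product; Thm. 12 of [1]).** *Suppose that, outside $b$ and $b'$, the programs are choice-free and tests agree at every conditional and loop. Then, for the combined product, the goal is derivable in HL with SeqProd and the lockstep rules, using only associated judgments.*

*Proof.* Judgment (2) is $J(b)$ on the diagonal, and every label outside $b$ is covered there. Apply Lemma 1(b) with $h=b$. ∎

## V. Conditionally aligned loops

Let $c,c'$ be choice-free with the same control, and let $L,R\subseteq\Sigma$. Fix counterpart loops $w,w'$ with label $\mathit{beg}$, exit $\mathit{end}$, tests $e,e'$, and bodies $b,b'$ whose entry is $\ell$. The ***conditionally aligned product*** has

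- all joint steps at $(n,n)$, for $n\ne\mathit{beg}$;
- all left steps at $(n,\mathit{beg})$ and all right steps at $(\mathit{beg},n)$, for every label $n$ of the bodies;
- the following steps from $(\mathit{beg},\mathit{beg})$, which leave the data unchanged.

| guard | target |
|---|---|
| $\langle e]\cap[e'\rangle\cap\neg L\cap\neg R$ | $(\ell,\ell)$ |
| $L\cap\langle e]$ | $(\ell,\mathit{beg})$ |
| $R\cap[e'\rangle$ | $(\mathit{beg},\ell)$ |
| $\neg\langle e]\cap\neg[e'\rangle$ | $(\mathit{end},\mathit{end})$ |

**Theorem 5 (conditionally aligned loops; Thm. 13 of [1]).** *For this product let $I=an(\mathit{beg},\mathit{beg})$. Suppose tests agree at every conditional and loop other than $\mathit{beg}$, and*

$$I\subseteq(e\circeq e')\cup(L\cap\langle e])\cup(R\cap[e'\rangle).\tag{3}$$

*Then the goal is derivable by the lockstep rules, the one-side rules and caWhile, using only associated judgments.*

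*Proof.* The labels of the bodies are covered on the diagonal, on column $\mathit{beg}$ and on row $\mathit{beg}$. The bodies have exit $\mathit{beg}$, and all three lines send $\mathit{beg}$ to $(\mathit{beg},\mathit{beg})$. So Lemma 1(a), in the three relational readings, gives

$$
\begin{aligned}
b\mid b'&:\ an(\ell,\ell)\approx>I,\\
b\mid\mathsf{skip}&:\ an(\ell,\mathit{beg})\approx>I,\\
\mathsf{skip}\mid b'&:\ an(\mathit{beg},\ell)\approx>I.
\end{aligned}
$$

Applying (1) to the first three steps in the table turns these into the three premises of caWhile. Its side condition is (3). The fourth step shows that the postcondition of its conclusion is contained in $an(\mathit{end},\mathit{end})$. So Conseq gives $J(w)$ on the diagonal. Every label outside $w$ is covered there, and Lemma 1(b) with $h=w$ gives the goal. ∎

## VI. Discussion

The proofs use only that certain steps are present. Hence each theorem also holds for any product with additional steps. Nothing about traces, adequacy or soundness is needed.

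The closest earlier work is [1], which develops a proposal of Naumann [6]. The theorems and products are theirs, as is the choice of assertions at the points where lines meet. With single stores in place of pairs, Lemma 1(a) is their Floyd completeness theorem [1, Thm. 6], and its four cases follow that familiar unary argument. Cousot's survey [7] gives background on the relation between Floyd's method and Hoare's. In [1] the unary argument is a model that each of the ten relational inductions imitates, often by appeal to similarity. Here those inductions are instances of one proved statement. Two observations make this possible: the five families of rules are one schema, and the tags are determined by the labels.

Banerjee, Nagasamudram and Naumann [8], [9] later proved alignment completeness for a general class of automata. Their logic has rules for ghost elimination and for rewriting in Kleene algebra with tests, and their proof converts each program to a normal form with an explicit program counter. The resulting derivations use those extra rules and contain judgments about the rewritten programs, so they do not establish the four theorems above. Conversely, our argument does not cover their general class of automata.

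Treating relational reasoning as unary reasoning about pairs goes back to Francez [2]. Barthe et al. [10], [11] connect RHL derivations with product programs. The one-sided readings are akin to the left and right embeddings of BiKAT [12], and Arthan et al. [13] develop Hoare logic uniformly over different interpretations. We use this point of view to control which judgments occur in a derivation.

## References

[1] R. Nagasamudram and D. A. Naumann, "Alignment completeness for relational Hoare logics," LICS, 2021. Version with appendix: arXiv:2101.11730.

[2] N. Francez, "Product properties and their direct verification," *Acta Informatica*, vol. 20, 1983.

[3] N. Benton, "Simple relational correctness proofs for static analyses and program transformations," POPL, 2004.

[4] R. Floyd, "Assigning meanings to programs," *Mathematical Aspects of Computer Science*, 1967.

[5] L. Beringer, "Relational decomposition," ITP, 2011.

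[6] D. A. Naumann, "Thirty-seven years of relational Hoare logic: remarks on its principles and history," ISoLA, 2020.

[7] P. Cousot, "Methods and logics for proving programs," *Handbook of Theoretical Computer Science*, vol. B, 1990.

[8] A. Banerjee, R. Nagasamudram, and D. A. Naumann, "Making relational Hoare logic alignment complete," arXiv:2212.10338, 2022.

[9] R. Nagasamudram, A. Banerjee, and D. A. Naumann, "Alignment complete relational Hoare logics for some and all," *Logical Methods in Computer Science*, vol. 21, no. 4, 2025.

[10] G. Barthe, J. M. Crespo, and C. Kunz, "Product programs and relational program logics," *J. Logical and Algebraic Methods in Programming*, vol. 85, no. 5, 2016.

[11] G. Barthe, B. Grégoire, J. Hsu, and P.-Y. Strub, "Coupling proofs are probabilistic product programs," POPL, 2017.

[12] T. Antonopoulos, E. Koskinen, T. C. Le, R. Nagasamudram, D. A. Naumann, and M. Ngo, "An algebra of alignment for relational verification," POPL, 2023.

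[13] R. Arthan, U. Martin, E. A. Mathiesen, and P. Oliva, "A general framework for sound and complete Floyd-Hoare logics," arXiv:0807.1016, 2008.

## Appendix

### Tags

In [1], the control points of the last two products carry a tag $lo$, $ro$ or $lck$. Tag a pair of labels $lo$ if it lies on the column along which $b$ runs and its left label is in $b$. Tag it $ro$ if it lies on the row along which $b'$ runs and its right label is in $b'$. Tag all other pairs $lck$. The first two cases are disjoint, because $\mathsf{exit}(b)$ is not a label of $b$.

With these tags, each of our steps is a step of the product in [1]:

- *Theorem 4* (clauses of [1, Sec. VI]). A joint step stays outside $b$, which is clause (i), or enters $b$ at its entry, which is (ii). A left step stays in $b$ or reaches its exit, giving (iii) or (iv). Right steps likewise give (v) or (vi).

- *Theorem 5* (clauses of the appendix of [1]). Joint steps, including joint entry and exit, are clause (i). The one-sided entries are (ii) and (iii). One-sided steps that stay in a body are (iv) and (v), and those that return to $\mathit{beg}$ are (vi) and (vii).

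So a valid annotation of a tagged product restricts to a valid annotation of ours, with the same goal and the same hypotheses.

### Misprints

We read [1] with the following corrections.

1. The list of associated judgments before its Thm. 6 conjoins a guard to the assertion at the child's entry, and omits the skip axiom. Its proof uses the assertion at the test, and does use that axiom. We follow the proof.

2. Clause (vi) of its Sec. VI has $\mathsf{labs}(b)$ for $\mathsf{labs}(b')$. Also, when $b$ begins at the initial label, the initial point must be tagged $lo$. Otherwise that point has no successor and every specification has a valid annotation.

3. Hypothesis (b) of its Thm. 13 interchanges $e$ and $e'$ in the last two disjuncts. Its proof uses the hypothesis as the side condition of caWhile, which is our (3).

4. Clause (i) in its appendix also imposes $\neg L\land\neg R$ on leaving the loop, whereas its Sec. VII, its Fig. 8 and its table of verification conditions do not. We follow the latter. With that extra guard and $L=\Sigma$, the product could never pass the loop, and the theorem would fail.
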